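\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,theorem}
\theoremstyle{change}
{\theorembodyfont{\slshape}
  \newtheorem{thm}{Theorem.}[section]
  \newtheorem{lemma}[thm]{Lemma.}
  \newtheorem{prop}[thm]{Proposition.}
  \newtheorem{mainthm}[thm]{Main Theorem.}}
{\theorembodyfont{\rmfamily}
  \newtheorem{definition}[thm]{Definition.}}
\numberwithin{equation}{section}
\newenvironment{pf}[1][Proof.]{\par\noindent{\it #1} }%
  {\nobreak\qquad$\scriptstyle\blacksquare$\par\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\CM}{\mathcal M}
\newcommand{\CH}{\mathcal H}
\newcommand{\CK}{\mathcal K}
\newcommand{\CD}{\mathcal D}
\newcommand{\unit}{{\bf 1}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title{\Large\bf Square-Summable Orbits and Invariant Subspaces\\
for Operators in a II$_1$-factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
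\maketitle

\begin{abstract}
\noindent A short proof is given of the theorem of Haagerup and Schultz that
the Brown measure of an operator $T$ in a II$_1$-factor can be split along any
Borel set by a $T$-hyperinvariant subspace. It is shown that the closure of
$\{\xi\mid\sum_k\|T^k\xi\|^2<\infty\}$ splits the Brown measure along the unit
circle. This is deduced from the identity
$\Delta(S_{n+1})=\Delta(S_n)\Delta(S_n^{-1}+TT^*)$ for the Fuglede--Kadison
determinants of the sums $S_n=\sum_{k=0}^n(T^k)^*T^k$, and general Borel sets
are then reached by lattice operations. The strong convergence of
$|T^n|^{1/n}$ is obtained as a consequence.
\end{abstract}

\section{Introduction}

Let $\CM$ be a II$_1$-factor on a Hilbert space $\CH$, let $\tau$ be its
tracial state, and let $T\in\CM$. We call a closed subspace $\CK\subseteq\CH$
{\it affiliated with} $\CM$ when the projection onto $\CK$ lies in $\CM$, and
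{\it $T$-hyperinvariant} when every bounded operator commuting with $T$ maps
$\CK$ into itself. A projection is called invariant or hyperinvariant when its
range is. A $T$-hyperinvariant subspace is invariant under $T$ and under
$\CM'$, so it is automatically affiliated with $\CM$.

Recall that the {\it Fuglede--Kadison determinant} of $X\in\CM$ is the number
$\Delta(X)=\exp\tau(\log|X|)\in[0,\infty)$. By \cite{FuKa},
\begin{equation}\label{mult}
\Delta(XY)=\Delta(X)\Delta(Y),\qquad\Delta(X^*)=\Delta(X),\qquad(X,Y\in\CM),
\end{equation}
whether or not $X$ and $Y$ are invertible. By \cite{Br}, there is exactly one
compactly supported Borel probability measure $\mu_T$ on $\C$, the {\it Brown
measure} of $T$, for which
\begin{equation}\label{brown}
\log\Delta(T-\lambda\unit)=\int_\C\log|z-\lambda|\dd\mu_T(z),
\qquad(\lambda\in\C),
\end{equation}
and its support lies in the spectrum of $T$. Apart from textbook material on
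von Neumann algebras and measures, these are the only results that we use
without proof.

For a projection $P\in\CM$, the Brown measure of an element of $P\CM P$ is
always taken in $P\CM P$ with its normalized trace, and $\Delta_P$ denotes the
determinant of that algebra. When $P=0$, the Brown measure is defined to be
$0$, and terms with coefficient $\tau(P)$ are to be left out of all formulas.

\medskip

Our purpose is to give a short proof of the following theorem of Haagerup and
Schultz \cite[Theorem~1.1]{HS}.

\begin{mainthm}\label{main}
Let $T\in\CM$, and let $B\subseteq\C$ be a Borel set. Among the closed
$T$-invariant subspaces $\CK$ affiliated with $\CM$ for which $\mu_{T|_\CK}$
is concentrated on $B$, there is one, $\CK_T(B)$, which contains all the
others. It is $T$-hyperinvariant, and the projection $P=P_T(B)$ onto it
satisfies
\begin{itemize}
\item[(i)] $\tau(P)=\mu_T(B)$,
\item[(ii)] $\mu_{P^\bot TP^\bot}$ is concentrated on $\C\setminus B$.
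\end{itemize}
No other subspace in this family satisfies (ii).
\end{mainthm}

In particular, $T$ has a non-trivial closed hyperinvariant subspace unless
$\mu_T$ is a point mass.

Haagerup first proved the theorem for factors which embed in an ultrapower of
the hyperfinite II$_1$-factor (cf.\ \cite{H}). The general proof in \cite{HS}
perturbs $T$ by a quotient of two free circular elements, establishes a
Lipschitz estimate for the perturbed resolvent in $L^p$ for $p<\frac23$,
integrates it in that quasinormed space, and passes to an ultrapower. The
resulting projection is identified with one in $\CM$ by means of a limit
theorem for the distributions of $|T^n|^{1/n}$, which comes from a non-linear
flow. We know of no other proof of the full statement. Bowen, Hayes and Lin
\cite{BHL} derived the convergence of $|T^n|^{1/n}$ and the associated
invariant subspaces, for invertible $T$, from the Karlsson--Margulis ergodic
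theorem on a CAT(0) space. Their results do not involve the Brown measure.

\medskip

The idea of the present proof is as follows. Put
\begin{equation}\label{defs}
\CD(T)=\Big\{\xi\in\CH\;\Big|\;\sum_{k=0}^\infty\|T^k\xi\|^2<\infty\Big\},
\qquad S_n=S_n(T)=\sum_{k=0}^n(T^k)^*T^k.
\end{equation}
The closure of $\CD(T)$ is plainly hyperinvariant, and the problem is to show
that it is large enough. Since $\unit=S_0\le S_1\le\cdots$, the inverses
$S_n^{-1}$ decrease strongly to a positive operator $G=G(T)\in\CM$, whose range
turns out to lie in $\CD(T)$. A two-line computation gives
\[
1\le\frac{\Delta(S_{n+1})}{\Delta(S_n)}=\Delta(S_n^{-1}+TT^*)
\searrow\Delta(G+TT^*).
\]
So if $\Delta(T)<1$, then $G\ne0$, and hence $\CD(T)\neq\{0\}$. With a sharper
lower bound in place of $1$, the same computation shows that
$\overline{\CD(T)}$ accounts for all the mass of $\mu_T$ in the open unit disc.

Several ingredients have precedents. From \cite{HS} we take the plan of
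treating discs first, through the growth of the powers of $T$, and of reaching
Borel sets by lattice operations and regularity. Closures of sets of vectors
with slowly growing orbits are a classical source of hyperinvariant subspaces;
see \cite{JY} for a recent criterion, in which the existence of such a vector
is a hypothesis. The use of monotone ratios of consecutive determinants is
Szeg\H{o}'s method for Toeplitz determinants (cf.\ \cite{GS}, and \cite{De}
for Fuglede--Kadison determinants). In linear control theory $S_n$ is a
Gramian, and limits of inverse Gramians and their Riccati equations are familiar
from minimum energy problems (cf.\ \cite{PZ}, \cite{I}). What we believe to be
new is Theorem~\ref{disc} and its derivation from Proposition~\ref{formula}.

Section~2 contains three known facts about determinants, with proofs.
The unit disc is treated in section~3, and the proof of the Main Theorem is
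completed in section~4. Section~5, which is not needed for the Main Theorem,
recovers the second result announced in the abstract of \cite{HS}, the strong
convergence of $|T^n|^{1/n}$.

\section{Some facts about determinants and Brown measures}

\begin{lemma}\label{det}
\begin{itemize}
\item[(i)] $\Delta(\unit+X^*X)=\Delta(\unit+XX^*)$ for all $X\in\CM$.
\item[(ii)] If $0\le X\le Y$ in $\CM$, then $\Delta(X)\le\Delta(Y)$.
\item[(iii)] If positive operators $X_n\in\CM$ decrease strongly to $X$, then
$\Delta(X_n)\searrow\Delta(X)$.
\end{itemize}
\end{lemma}

\begin{pf}
As $\CM$ is finite, $X=u|X|$ with $u\in\CM$ unitary. Then $XX^*=uX^*Xu^*$,
which gives (i). For $X\ge0$, monotone convergence shows that
\[
\log\Delta(X)=\inf_{\varepsilon>0}\tau(\log(X+\varepsilon\unit)),
\]
so (ii) follows from the operator monotonicity of $\log$. In (iii), for fixed
$\varepsilon>0$ the operators $\log(X_n+\varepsilon\unit)$ decrease strongly to
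$\log(X+\varepsilon\unit)$. Apply the normal state $\tau$, and interchange the
infima over $n$ and $\varepsilon$.
\end{pf}

The next lemma is due to Brown \cite{Br}, and the one after it is a crude form
of his Weyl inequality.

\begin{lemma}\label{triangular}
Let $T\in\CM$, let $P\in\CM$ be a $T$-invariant projection, and put $T_1=PTP$
and $T_2=P^\bot TP^\bot$. Then
\begin{align}
\log\Delta(T)&=\tau(P)\log\Delta_P(T_1)
 +\tau(P^\bot)\log\Delta_{P^\bot}(T_2),\label{tri1}\\
\mu_T&=\tau(P)\mu_{T_1}+\tau(P^\bot)\mu_{T_2}.\label{tri2}
\end{align}
\end{lemma}

\begin{pf}
With $C=PTP^\bot$ we have $T=(P+T_2)(\unit+C)(T_1+P^\bot)$. The unitary
$P-P^\bot$ conjugates $\unit+C$ to its inverse $\unit-C$, so
$\Delta(\unit+C)=1$ by \eqref{mult}. Since $|T_1+P^\bot|=|T_1|+P^\bot$, we have
$\log\Delta(T_1+P^\bot)=\tau(P)\log\Delta_P(T_1)$, and similarly for $P+T_2$.
This proves \eqref{tri1}. Applying \eqref{tri1} to each $T-\lambda\unit$, we
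get \eqref{tri2} from the uniqueness of the measure in \eqref{brown}.
\end{pf}

We write $\log^\pm t=\max\{\pm\log t,0\}$.

\begin{lemma}\label{weyl}
For $T\in\CM$ and $n\ge1$,
\[
2n\int_\C\log^+|z|\dd\mu_T(z)\le\log2+\log\Delta(\unit+(T^n)^*T^n).
\]
\end{lemma}

\begin{pf}
Let $|\zeta|=1$. Splitting $z^n-\zeta$ into linear factors, we get from
\eqref{mult} and \eqref{brown} that
\[
2\int_\C\log|z^n-\zeta|\dd\mu_T(z)=\log\Delta(|T^n-\zeta\unit|^2)
\le\log2+\log\Delta(\unit+(T^n)^*T^n),
\]
because $|T^n-\zeta\unit|^2\le2(\unit+(T^n)^*T^n)$. Now average over the unit
circle. The mean of $\zeta\mapsto\log|z^n-\zeta|$ is $n\log^+|z|$, and Fubini's
theorem applies since the integrand is bounded above.
\end{pf}

\section{Constructing a hyperinvariant subspace for the unit disc}

Let $T\in\CM$, let $\CD(T)$ and $S_n=S_n(T)$ be given by \eqref{defs}, and let
$G=G(T)$ be the strong limit of the decreasing sequence $(S_n^{-1})_{n=0}^\infty$.
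Note that
\begin{equation}\label{form}
\langle S_n\xi,\xi\rangle=\sum_{k=0}^n\|T^k\xi\|^2,\qquad(\xi\in\CH).
\end{equation}
If $X\in B(\CH)$ commutes with $T$, then $\|T^kX\xi\|\le\|X\|\|T^k\xi\|$, so
$X$ preserves the linear space $\CD(T)$. Hence the projection $P$ onto
$\overline{\CD(T)}$ is $T$-hyperinvariant and belongs to $\CM$. Relative to
$\CH=P(\CH)\oplus P^\bot(\CH)$ we write
\[
T=\begin{pmatrix}T_1&C\\0&T_2\end{pmatrix}.
\]
In this section we prove:

\begin{thm}\label{disc}
$\mu_{T_1}$ is concentrated on $\{z\mid|z|\le1\}$, and $\mu_{T_2}$ is
concentrated on $\{z\mid|z|\ge1\}$.
\end{thm}

The proof compares two estimates of the growth rate of $\Delta(S_n)$.

\begin{prop}\label{formula}
For every $T\in\CM$ the limit $h(T)=\lim_{n\to\infty}\frac1n\log\Delta(S_n)$
exists, and
\begin{equation}\label{key}
2\int_\C\log^+|z|\dd\mu_T(z)\le h(T)=\log\Delta(G+TT^*).
\end{equation}
If $\CD(T)$ is dense in $\CH$, then $h(T)=0$.
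\end{prop}

\begin{pf}
We have $S_{n+1}=\unit+T^*S_nT$. By Lemma~\ref{det}~(i) with $X=S_n^{1/2}T$,
and by \eqref{mult},
\begin{align*}
\Delta(S_{n+1})&=\Delta\big(\unit+S_n^{1/2}TT^*S_n^{1/2}\big)\\
&=\Delta\big(S_n^{1/2}(S_n^{-1}+TT^*)S_n^{1/2}\big)
 =\Delta(S_n)\,\Delta(S_n^{-1}+TT^*).
\end{align*}
Since $S_0=\unit$, it follows from Lemma~\ref{det}~(iii) that
\[
\frac1n\log\Delta(S_n)=\frac1n\sum_{k=0}^{n-1}\log\Delta(S_k^{-1}+TT^*)
\longrightarrow\log\Delta(G+TT^*).
\]
The inequality in \eqref{key} follows from Lemma~\ref{weyl}, because
$\unit+(T^n)^*T^n\le S_n$ for $n\ge1$.

For the last statement, put $X_n=\frac1n\log S_n$. From
$\unit\le S_n\le(1+\|T\|^2)^n\unit$ we see that the $X_n$ are positive and
uniformly bounded. For $\xi\in\CD(T)$, the inequality $\log t\le t$ and
\eqref{form} give
\[
\|X_n^{1/2}\xi\|^2\le\frac1n\langle S_n\xi,\xi\rangle\longrightarrow0.
\]
If $\CD(T)$ is dense, then $X_n\to0$ strongly, and $h(T)=\lim_n\tau(X_n)=0$.
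\end{pf}

\begin{lemma}\label{support}
$G\in P\CM P$. If $P\ne0$, then $G\le G(T_1)$, where $G(T_1)$ is formed in
$P\CM P$.
\end{lemma}

\begin{pf}
For positive operators $X$ and $S$ with $S$ invertible,
\begin{equation}\label{flip}
X\le S^{-1}\iff\|X^{1/2}S^{1/2}\|\le1\iff X^{1/2}SX^{1/2}\le\unit.
\end{equation}
Thus $G^{1/2}S_nG^{1/2}\le\unit$ for all $n$, and by \eqref{form},
\[
\sum_{k=0}^\infty\|T^kG^{1/2}\eta\|^2\le\|\eta\|^2,\qquad(\eta\in\CH).
\]
So $G^{1/2}(\CH)\subseteq\CD(T)$, and therefore $G\in P\CM P$. Again by
\eqref{form}, $S_n(T_1)=PS_nP$, whence $G^{1/2}S_n(T_1)G^{1/2}\le P$. Now
\eqref{flip}, applied in $P\CM P$, gives $G\le S_n(T_1)^{-1}$ for all $n$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{disc}.]
The space $\CD(T_1)=\CD(T)$ is dense in $P(\CH)$. So if $P\neq0$, then
Lemma~\ref{support} and Proposition~\ref{formula}, the latter applied to
$T_1\in P\CM P$, show that
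\begin{equation}\label{corner}
\log\Delta_P(G+T_1T_1^*)\le\log\Delta_P(G(T_1)+T_1T_1^*)=h(T_1)=0.
\end{equation}
Since $G\in P\CM P$, we have
\[
G+TT^*=\begin{pmatrix}G+T_1T_1^*+CC^*&CT_2^*\\T_2C^*&T_2T_2^*\end{pmatrix}
=YY^*,\qquad
Y=\begin{pmatrix}(G+T_1T_1^*)^{1/2}&C\\0&T_2\end{pmatrix}.
\]
Using in turn \eqref{key}, formula \eqref{tri1} for $Y$, and \eqref{corner}
together with \eqref{brown}, we obtain
\begin{align*}
\int_\C\log^+|z|\dd\mu_T(z)&\le\log\Delta(Y)\\
&=\tfrac12\tau(P)\log\Delta_P(G+T_1T_1^*)
 +\tau(P^\bot)\log\Delta_{P^\bot}(T_2)\\
&\le\tau(P^\bot)\int_\C\big(\log^+|z|-\log^-|z|\big)\dd\mu_{T_2}(z).
\end{align*}
Insert \eqref{tri2} on the left-hand side. The integrals of $\log^+|z|$ are
finite, so we may cancel, and we arrive at
\[
\tau(P)\int_\C\log^+|z|\dd\mu_{T_1}(z)
+\tau(P^\bot)\int_\C\log^-|z|\dd\mu_{T_2}(z)\le0.
\]
Both terms are non-negative. Hence both vanish, which is the assertion.
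\end{pf}

\section{Spectral subspaces for Borel sets}

In this section we deduce the Main Theorem from Theorem~\ref{disc}. Fix
$T\in\CM$. For a $T$-invariant projection $Q\in\CM$ put
\[
\nu_Q=\tau(Q)\,\mu_{QTQ}.
\]
This measure has total mass $\tau(Q)$, and $\nu_\unit=\mu_T$. If $R\le Q$ are
$T$-invariant projections in $\CM$, then \eqref{tri2}, applied in $Q\CM Q$,
gives
\begin{equation}\label{mono}
\nu_Q-\nu_R=\tau(Q-R)\,\mu_{(Q-R)T(Q-R)}\ge0.
\end{equation}
For a measure $\nu$ and a Borel set $B$ we write $\nu|_B=\nu(\,\cdot\cap B)$.

\begin{definition}\label{represent}
A $T$-hyperinvariant projection $P$ {\it represents} the Borel set $B$ if
\begin{itemize}
\item[(a)] $\tau(P)\le\mu_T(B)$,
\item[(b)] $\nu_{P\wedge Q}\ge\nu_Q|_B$ for every $T$-invariant projection
$Q\in\CM$.
\end{itemize}
\end{definition}

Suppose that $P$ represents $B$. By (b) with $Q=\unit$ we have
$\nu_P\ge\mu_T|_B$, and then (a) forces
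\begin{equation}\label{exact}
\nu_P=\mu_T|_B.
\end{equation}
Comparing total masses in (b), we get $\tau(P\wedge Q)\ge\nu_Q(B)$. As $\tau$
is faithful, it follows that
\begin{equation}\label{largest}
\nu_Q\text{ is concentrated on }B\quad\Longrightarrow\quad Q\le P.
\end{equation}

\subsection*{First case: Discs.}

\begin{lemma}\label{balls}
Let $U=B(\lambda,r)$ be an open disc with $\mu_T(\partial U)=0$, and put
$T'=r^{-1}(T-\lambda\unit)$. Then the projection $P$ onto
$\overline{\CD(T')}$ represents $U$.
\end{lemma}

\begin{pf}
$P$ is $T$-hyperinvariant, because $T$ and $T'$ have the same commutant. By
\eqref{brown}, the Brown measure of a compression of $T$ is the image under
$z\mapsto\lambda+rz$ of that of the corresponding compression of $T'$. So by
Theorem~\ref{disc}, $\nu_P$ is concentrated on $\overline U$, and by
\eqref{mono},
\[
\tau(P)=\nu_P(\overline U)\le\mu_T(\overline U)=\mu_T(U).
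\]
This is (a). Next let $Q\in\CM$ be a non-zero $T$-invariant projection, and let
$R$ be the projection onto the closure of
$\CD(T'|_{Q(\CH)})=\CD(T')\cap Q(\CH)$. Then $R\in Q\CM Q$ is $T$-invariant,
and $R\le P\wedge Q$. By Theorem~\ref{disc}, applied in $Q\CM Q$, the measure
in \eqref{mono} vanishes on $U$. Hence
$\nu_Q|_U=\nu_R|_U\le\nu_{P\wedge Q}$, which is (b).
\end{pf}

\subsection*{Second case: Open sets.}

\begin{lemma}\label{unions}
If $P_n$ represents $B_n$ for each $n\in\N$, then $P=\bigvee_nP_n$ represents
$B=\bigcup_nB_n$. Consequently, every open subset of $\C$ is represented by
some projection.
\end{lemma}

\begin{pf}
Clearly $P$ is hyperinvariant. For a $T$-invariant projection $Q\in\CM$, we
have $\nu_{P\wedge Q}\ge\nu_{P_n\wedge Q}\ge\nu_Q|_{B_n}$ for all $n$. Since
$B$ is a disjoint union of Borel sets $B_n'\subseteq B_n$, this implies (b).
The same argument applies to finite unions.

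As for (a), we get from (b) for $P_1$ and \eqref{exact} for $P_2$ that
\[
\tau(P_1\wedge P_2)\ge\nu_{P_2}(B_1)=\mu_T(B_1\cap B_2).
\]
Hence, by Kaplansky's formula,
\[
\tau(P_1\vee P_2)=\tau(P_1)+\tau(P_2)-\tau(P_1\wedge P_2)
\le\mu_T(B_1\cup B_2).
\]
So $P_1\vee P_2$ represents $B_1\cup B_2$. By induction,
$\tau(P_1\vee\cdots\vee P_n)\le\mu_T(B)$ for all $n$, and (a) follows from the
normality of $\tau$.

Finally, only countably many circles with a given centre have positive
$\mu_T$-measure. By Lindel\"of's theorem, every non-empty open set is therefore
a countable union of discs to which Lemma~\ref{balls} applies. The empty set is
represented by $0$.
\end{pf}

\subsection*{The general case.}

\begin{pf}[Proof of Theorem~\ref{main}.]
By outer regularity there are open sets
$U_1\supseteq U_2\supseteq\cdots\supseteq B$ with $\mu_T(U_n\setminus B)\to0$.
Let $P_n$ represent $U_n$. By \eqref{exact} and \eqref{largest},
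$P_1\ge P_2\ge\cdots$. The projection $P=\bigwedge_nP_n$ is
$T$-hyperinvariant, and
\[
\tau(P)=\lim_{n\to\infty}\tau(P_n)=\lim_{n\to\infty}\mu_T(U_n)=\mu_T(B),
\]
which is (i). Moreover,
\[
\nu_P(\C\setminus B)\le\nu_{P_n}(\C\setminus B)=\mu_T(U_n\setminus B)
\longrightarrow0,
\]
so $\nu_P$ is concentrated on $B$. Let $Q\in\CM$ be any $T$-invariant
projection with $\nu_Q$ concentrated on $B$. By \eqref{largest}, $Q\le P_n$ for
all $n$, so $Q\le P$. Thus $\CK_T(B)=P(\CH)$ is the largest subspace of the
required kind. For the same $Q$, \eqref{tri2} and (i) give
\[
\tau(Q^\bot)\,\mu_{Q^\bot TQ^\bot}(B)=\mu_T(B)-\nu_Q(B)=\tau(P-Q).
\]
Hence $\mu_{Q^\bot TQ^\bot}$ is concentrated on $\C\setminus B$ if and only if
$Q=P$. This proves (ii) and the last assertion.
\end{pf}

\section{The strong limit of $|T^n|^{1/n}$}

We end by showing that the limit theorem of \cite[Section~8]{HS} follows from
the above description of the subspaces belonging to discs.

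\begin{thm}\label{limit}
For $T\in\CM$, the operators $A_n=((T^n)^*T^n)^{\frac1{2n}}$ converge strongly
to a positive operator $A\in\CM$, and
$1_{[0,s]}(A)=P_T(\overline{B(0,s)})$ for all $s>0$.
\end{thm}

\begin{pf}
We may assume that $c=\|T\|>0$. For $s\ge0$ put $E(s)=P_T(\{z\mid|z|\le s\})$.
By Theorem~\ref{main}, $E(s)$ increases with $s$, and
$\tau(E(s))=\mu_T(\{z\mid|z|\le s\})$. Hence $E(s)$ is strongly continuous from
the right and equals $\unit$ for $s\ge c$. So $E(s)=1_{[0,s]}(A)$ for an
operator $A\in\CM$ with $0\le A\le c\unit$. We also have $0\le A_n\le c\unit$.
Put
\[
E_n(s)=1_{[0,s]}(A_n),\qquad\delta_n(s)=\tau(E_n(s)^\bot E(s))\in[0,1].
\]

For all but countably many $s>0$ we have $\mu_T(\partial B(0,s))=0$. For such
$s$, Lemma~\ref{balls} and \eqref{exact} show that the projection onto
$\overline{\CD(T/s)}$ lies below $E(s)$ and has the same trace, so it equals
$E(s)$. For $\xi\in\CD(T/s)$,
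\[
\|E_n(s)^\bot\xi\|\le s^{-n}\|A_n^n\xi\|=s^{-n}\|T^n\xi\|\longrightarrow0.
\]
Hence $E_n(s)^\bot E(s)\to0$ strongly, and $\delta_n(s)\to0$.

With $\|X\|_2^2=\tau(X^*X)$ we have
\[
\|E_n(s)-E(s)\|_2^2=\tau(E(s)^\bot)-\tau(E_n(s)^\bot)+2\delta_n(s).
\]
Fix $r\in(0,c)$. By Fubini's theorem,
\[
\int_r^c\big(\tau(E(s)^\bot)-\tau(E_n(s)^\bot)\big)\frac{{\rm d}s}{s}
=\int_\C\log^+\frac{|z|}{r}\dd\mu_T(z)-\tau\Big(\log^+\frac{A_n}{r}\Big).
\]
This is at most $\frac1n\log2$, by Lemma~\ref{weyl} for $T/r$ and the
inequality $\log(1+t^{2n})\le\log2+2n\log^+t$. So by dominated convergence,
\[
\int_r^c\|E_n(s)-E(s)\|_2^2\,\frac{{\rm d}s}{s}
\le\frac{\log2}{n}+2\int_r^c\delta_n(s)\,\frac{{\rm d}s}{s}\longrightarrow0.
\]
Since $A_n-A=\int_0^c(E(s)-E_n(s))\dd s$, the Cauchy--Schwarz inequality now
gives
\[
\limsup_{n\to\infty}\|A_n-A\|_2
\le r+\limsup_{n\to\infty}\int_r^c\|E_n(s)-E(s)\|_2\dd s=r.
\]
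As $r$ was arbitrary, $\|A_n-A\|_2\to0$. For a bounded sequence in $\CM$, this
is equivalent to strong convergence.
\end{pf}

\end{document}
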